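\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\diag}{diag}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Linearity and quotients of the Platonov--Tavgen pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang recently proved that linearity is not a profinite property, using a center-preserving version of Higman's embedding theorem and the homology of labelled Thompson groups.
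We give a short elementary proof which needs neither.
As a quotient of the classical example of Platonov and Tavgen, we obtain a Grothendieck pair $G_1<G_2$ in which $G_1$ embeds in $\GL(4,\RR)$ and $G_2$ is not linear over any field.
The same construction gives Jang's theorem on fields of positive characteristic, now including the characteristics $2$ and $3$.
\end{abstract}

\maketitle

\noindent \textbf{AMS Classification numbers (2020)} Primary: 20H20; Secondary: 20E18, 20E26

\section{Introduction}\label{sec:intro}

A \emph{linear} group is one that embeds in $\GL(d,k)$ for some integer $d$ and some field $k$.
By Mal'cev's theorem \cite{Malcev}, a finitely generated linear group is residually finite, so it has many finite quotients.
Jaikin-Zapirain and Lubotzky \cite{JL} and Bridson \cite[Section 5.2]{BridsonSurvey} asked whether linearity can be recognized from these quotients.

A property of finitely generated residually finite groups $G$ is \emph{profinite} if it depends only on the profinite completion $\widehat G$.
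Property (T) \cite{Aka}, amenability \cite{KS} and the vanishing of stable commutator length \cite{FF} are among those known not to be profinite.
Counterexamples often take the form of a \emph{Grothendieck pair}, that is, an inclusion of finitely generated residually finite groups which induces an isomorphism of profinite completions.
The first proper inclusions of this kind were found by Platonov and Tavgen \cite{PT}, and the first finitely presented ones by Bridson and Grunewald \cite{BG}.

Jang \cite{Jang} settled the question about linearity by constructing a suitable Grothendieck pair.
Our purpose is to give a simpler proof of that result, in the following form.

\begin{thm}\label{thm:main1}
There is a Grothendieck pair $G_1<G_2$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $G_1$ embeds in $\GL(4,\RR)$, and hence in $\GL(4,\CC)$;
\item $G_2$ is not linear over any field.
\end{enumerate}
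In particular, linearity is not a profinite property.
\end{thm}

With a different input, our construction also yields the second main theorem of \cite{Jang}.

\begin{thm}\label{thm:main2}
There is a Grothendieck pair $H_1<H_2$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $H_1$ embeds in $\GL(4,k)$ whenever $k$ is a field of characteristic $p>0$ and of transcendence degree at least $2$ over $\FF_p$;
\item $H_2$ is not linear over any field of positive characteristic.
\end{enumerate}
\end{thm}

Both theorems are due to Jang, except that in \cite{Jang} the dimension is not specified, the first is stated over $\CC$, and the second assumes $p\geq5$.

Jang's proof of the first theorem starts with a non-linear solvable group and solves its word problem.
The group is embedded in a finitely presented group with the same center, by Ould Houcine's refinement \cite{OH} of Higman's embedding theorem, and then in a labelled Thompson group.
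By \cite{WWZZ,PW}, the latter is finitely presented, has the same center, and has trivial profinite completion and trivial second homology.
This allows it to serve as the base of an iterated fiber product.
The second theorem has a separate proof, which uses the universal central extension of Thompson's group $T$ and the representations of surface groups from \cite{FLSS}.

We use none of these results.
Let $F$ be a free group and let $P<F\times F$ be the fiber product over a free product $F/S$ of copies of Higman's four-generator group.
We choose a linear quotient $F/R$, let $K$ be the profinite closure of $[F,R]$ in $F$, and put
\[
G_2=(F/K)\times F,\qquad G_1=\text{the image of $P$ in $G_2$}.
\]
These groups are finitely generated and residually finite by construction, and a few lines show that they form a Grothendieck pair.
We arrange that $R\cap S\subset[F,R]$, so that $G_1$ misses the central subgroup $R/K$ and embeds in the linear group $(F/R)\times F$.
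Finally, a computation with $3\times3$ matrices finds an infinite direct sum of copies of $\ZZ/24\ZZ$ in $R/K$, which rules out all characteristics at once.
No embedding theorem is needed because only $F/S$ has to be finitely presented, and $F/S$ does not depend on $R$.
Apart from textbook facts on amalgams and profinite completions, the proofs quote only Mal'cev's theorem and Fact~\ref{fact:Higman}.

Several ideas come from earlier work.
From \cite{Jang} we keep the plan of placing the obstruction to linearity in a central subgroup that $G_1$ misses.
The two obstructions (infinite central torsion of bounded exponent, and a central commutator of infinite order) and the use of amalgams over central subgroups are also from there.
Like the solvable group in \cite{Jang}, our matrix group is a variant of the center-by-metabelian groups of P.~Hall \cite{Hall}.
Torsion in free central extensions $F/[F,R]$ of metabelian groups goes back to Gupta \cite{Gupta}.
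Attaching a group without finite quotients to each generator, and adding a free factor before forming a fiber product, are known devices; see \cite{BridsonDecision} and \cite{BridsonFree}, respectively.

Section~\ref{sec:prelim} contains two classical tools, with proofs.
Section~\ref{sec:main1} gives the construction and proves Theorem~\ref{thm:main1}, and Section~\ref{sec:main2} proves Theorem~\ref{thm:main2}.

\section{Preliminaries}\label{sec:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$, and $F_m$ denotes a free group of rank $m$.

\subsection{Profinite completion and the Platonov--Tavgen pair}\label{subsec:PT}

An inclusion $H<G$ induces an isomorphism $\widehat H\to\widehat G$ provided that
\begin{enumerate}[label=(\alph*)]
\item $H$ and $G$ have the same image under every homomorphism from $G$ to a finite group, and
\item every homomorphism from $H$ to a finite group extends to $G$.
\end{enumerate}
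Indeed, (a) gives surjectivity and (b) gives injectivity.
The \emph{profinite closure} of a normal subgroup of $G$ is the intersection of the finite index normal subgroups containing it.
The quotient by the closure is residually finite, and a homomorphism to a residually finite group which kills a normal subgroup also kills its closure.

\begin{fact}[Higman \cite{Higman}; see also {\cite[I.1.4]{Serre}}]\label{fact:Higman}
The group
\[
J=\langle a,b,c,d \mid bab^{-1}a^{-2},\ cbc^{-1}b^{-2},\ dcd^{-1}c^{-2},\ ada^{-1}d^{-2}\rangle
\]
has no nontrivial finite quotient, and $a$ has infinite order in $J$.
\end{fact}

Fix $n\geq1$, and let $F$ be the free group on $X=\{a_i,b_i,c_i,d_i:1\leq i\leq n\}$.
Let $J_i$ be the copy of $J$ on the letters $a_i,b_i,c_i,d_i$, let $Y\subset F$ consist of the $4n$ relators of these copies, and let $S$ be the normal closure of $Y$.
Note that $Y$ maps to a basis of the abelianization $\ZZ^{4n}$ of $F$.
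The group $F/S=J_1*\dots*J_n$ has no nontrivial finite quotient, so
\begin{equation}\label{eq:dense}
\psi(S)=\psi(F)\quad\text{for every homomorphism $\psi$ from $F$ to a finite group.}
\end{equation}
The fiber product
\[
P=\{(v,w)\in F\times F: vS=wS\}
\]
is the product of $S\times1$ and the diagonal.
It is therefore generated by the finitely many elements $(x,x)$ and $(y,1)$ with $x\in X$ and $y\in Y$.

\begin{prop}[Platonov--Tavgen \cite{PT}]\label{prop:PT}
The inclusion $P<F\times F$ satisfies \textup{(a)} and \textup{(b)}.
\end{prop}

\begin{proof}
Since $P$ contains $S\times S$, condition (a) follows from \eqref{eq:dense}.

For (b), let $\phi:P\to U$ be a homomorphism onto a finite group.
The normal subgroups $U_1=\phi(S\times1)$ and $U_2=\phi(1\times S)$ commute elementwise.
Moreover $U=U_1U_2$, because $U/U_1U_2$ is a finite quotient of $P/(S\times S)\cong F/S$.
Hence $U_1\cap U_2$ is central in $U$.
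Choose homomorphisms $\alpha:F\to U_1$ and $\beta:F\to U_2$ such that $\alpha(w)\beta(w)=\phi(w,w)$ for all $w\in X$, and thus for all $w\in F$.
For $y\in Y$ we have $\alpha(y)\beta(y)=\phi(y,1)\phi(1,y)$, so
\[
\alpha(y)^{-1}\phi(y,1)=\beta(y)\phi(1,y)^{-1}\in U_1\cap U_2 .
\]
As $Y$ is a basis of the abelianization, there is a homomorphism $\chi:F\to U_1\cap U_2$ with $\chi(y)=\alpha(y)^{-1}\phi(y,1)$ for all $y\in Y$.
Now $(v,w)\mapsto\alpha(v)\beta(w)\chi(v)\chi(w)^{-1}$ is a homomorphism $F\times F\to U$ which agrees with $\phi$ on the generators of $P$.
\end{proof}

\subsection{Representations of free products}

The next lemma is an explicit case of Nisnevich's theorem that free products of linear groups of the same characteristic are linear \cite{Nisnevich}.
Its proof is the usual argument with leading coefficients; compare \cite{Shalen}.
We identify the affine map $\xi\mapsto\lambda\xi+\mu$ with the matrix $\left[\begin{smallmatrix}\lambda&\mu\\0&1\end{smallmatrix}\right]$.

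\begin{lem}\label{lem:freeproduct}
Let $\Gamma$ be a group of affine maps of a field $k$, containing an element of infinite order.
Suppose that there are distinct $\xi_1,\xi_2\in k$ with $\gamma(\xi_i)\neq\xi_j$ for all $\gamma\in\Gamma\setminus\{1\}$ and all $i,j\in\{1,2\}$.
If $u$ is transcendental over $k$, then $\Gamma*F_m$ embeds in $\GL(2,k(u))$ for every $m$.
\end{lem}

\begin{proof}
Write matrices in the basis $(\xi_1,1)^{\mathsf T},(\xi_2,1)^{\mathsf T}$.
By hypothesis, every nontrivial element of $\Gamma$ then has four nonzero entries.
Put $e_1=\diag(1,0)$, $e_2=\diag(0,1)$ and $g=ue_1+e_2$.
Consider a product
\[
w=\gamma_1g^{r_1}\cdots\gamma_lg^{r_l}\qquad(l\geq1,\quad \gamma_j\in\Gamma\setminus\{1\},\quad r_j\neq0)
\]
as a Laurent polynomial in $u$.
Its coefficient in degree $\sum_j\max(r_j,0)$ is $\gamma_1e_{i_1}\cdots\gamma_le_{i_l}$, where $i_j=1$ if $r_j>0$ and $i_j=2$ otherwise.
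This matrix has rank exactly one, as no entry of any $\gamma_j$ vanishes, so $w\neq I$.
Every element of the abstract free product $\Gamma*\langle g\rangle$ is conjugate to such a product or into a factor.
Hence $\langle\Gamma,g\rangle=\Gamma*\langle g\rangle$.
If $\gamma\in\Gamma$ has infinite order, then $\Gamma$ and the elements $g^j\gamma g^{-j}$ with $1\leq j\leq m$ generate a copy of $\Gamma*F_m$.
\end{proof}

\section{A linear and a non-linear group with the same profinite completion}\label{sec:main1}

In this section we prove Theorem~\ref{thm:main1}.
We keep the notation $F$, $S$, $P$ of Section~\ref{subsec:PT}.

\subsection{The construction of the pair}\label{subsec:construction}

Let $\Gamma$ be any group generated by elements $\gamma_1,\dots,\gamma_n$ of infinite order.
Put $L=\langle a_1,\dots,a_n\rangle<F$, and let $N$ be the kernel of the map $L\to\Gamma$, $a_i\mapsto\gamma_i$.
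Let $R$ be the normal closure of $N$ in $F$, so that
\[
F/R\cong\Gamma*F_{3n},
\]
and let $K$ be the profinite closure of $[F,R]$ in $F$.
Define
\[
G_2=(F/K)\times F,\qquad G_1=q(P),
\]
where $q:F\times F\to G_2$ is the quotient map.

\begin{prop}\label{prop:pair}
The inclusion $G_1<G_2$ is a Grothendieck pair.
\end{prop}

\begin{proof}
Both groups are finitely generated, being quotients of $P$ and $F\times F$.
Both are residually finite, because $F/K$ and $F$ are.
Condition (a) is inherited from $P<F\times F$.

For (b), let $\phi$ be a homomorphism from $G_1$ to a finite group.
By Proposition~\ref{prop:PT}, $\phi\circ q|_P$ extends to a homomorphism $\Phi$ on $F\times F$.
Put $\psi(w)=\Phi(w,1)$.
Since $[S,R]\subset S\cap K$, the subgroup $[S,R]\times1$ lies in $P\cap\ker q$, and so $\psi([S,R])=1$.
By \eqref{eq:dense},
\[
\psi([F,R])=[\psi(F),\psi(R)]=[\psi(S),\psi(R)]=1 .
\]
Thus $\psi(K)=1$, and $\Phi$ descends to a homomorphism on $G_2$ which extends $\phi$.
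\end{proof}

The assumption on the orders of the $\gamma_i$ enters through the following lemma.

\begin{lem}\label{lem:intersection}
We have $R\cap S\subset[F,R]$.
\end{lem}

\begin{proof}
The group $E_0=L/[L,N]$ is a central extension of $\Gamma$ by $C=N/[L,N]$.
Since $\gamma_i$ has infinite order, $C$ and $a_i$ generate a subgroup $C\times\langle a_i\rangle\cong C\times\ZZ$ of $E_0$.
As $a_i$ also has infinite order in $J_i$, we can form the successive amalgams
\[
E_i=E_{i-1}*_{C\times\langle a_i\rangle}(C\times J_i)\qquad(1\leq i\leq n).
\]
Then $E_0$ embeds in $E_n$, and $C$ is central in $E_n$.
The natural map $\eta:F\to E_n$ kills $S$.
It sends $N$, and hence $R$, into $C$, so it also kills $[F,R]$.

Now let $w\in R\cap S$.
Since $R$ is the normal closure of $N$, we can write $w=w_0w_1$ with $w_0\in N$ and $w_1\in[F,R]$.
Then $\eta(w_0)=\eta(w)=1$, so $w_0$ is trivial in $E_0$.
That is, $w_0\in[L,N]\subset[F,R]$, and therefore $w\in[F,R]$.
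\end{proof}

\begin{prop}\label{prop:linear}
If $\Gamma*F_{3n}$ embeds in $\GL(2,k)$ for a field $k$, then $G_1$ embeds in $\GL(4,k)$.
\end{prop}

\begin{proof}
By Mal'cev's theorem $F/R$ is residually finite, so $K\subset R$ and there is a projection $G_2\to(F/R)\times F$.
It is injective on $G_1$.
Indeed, if $(v,w)\in P$ has trivial image in $(F/R)\times F$, then $w=1$ and $v\in R\cap S$, so $v\in K$ by Lemma~\ref{lem:intersection}.
Since $F$ embeds in $F_{3n}$, both $F/R$ and $F$ embed in $\GL(2,k)$.
\end{proof}

\subsection{Representations of the two groups}

Fix algebraically independent real numbers $t,\xi_1,\xi_2,u$.
We apply the construction with $n=3$ to the group $\Gamma$ generated by the affine maps
\[
\gamma_1(\xi)=\xi+1,\qquad\gamma_2(\xi)=t\xi,\qquad\gamma_3(\xi)=5\xi .
\]
The multiplier $5$ is chosen because $5^2-1=24$ has two distinct prime factors.

\begin{prop}\label{prop:G1}
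The group $G_1$ embeds in $\GL(4,\RR)$.
\end{prop}

\begin{proof}
For $\lambda,\mu\in\QQ(t)$, the equation $\lambda\xi_i+\mu=\xi_j$ forces $i=j$, $\lambda=1$ and $\mu=0$.
Hence Lemma~\ref{lem:freeproduct}, applied over $\QQ(t,\xi_1,\xi_2)$, embeds $\Gamma*F_9$ in $\GL(2,\RR)$.
Now use Proposition~\ref{prop:linear}.
\end{proof}

To treat $G_2$, consider the elements $x_m=a_2^ma_1a_2^{-m}$ for $m\geq0$ and $z_m=[x_m,x_0]$ for $m\geq1$.

\begin{lem}\label{lem:torsion}
The images of the $z_m$ generate a central subgroup of $F/K$ isomorphic to $\bigoplus_{m\geq1}\ZZ/24\ZZ$.
\end{lem}

\begin{proof}
The image of $x_m$ in $\Gamma$ is the translation by $t^m$.
Hence $z_m\in R$, and $a_3x_ma_3^{-1}\equiv x_m^5$ modulo $R$.
The image of $R$ in $F/K$ is central, and central factors do not affect commutators.
So in $F/K$ we have
\[
z_m=a_3z_ma_3^{-1}=[x_m^5,x_0^5]=z_m^{25},
\]
where the first and last equalities hold because $z_m$ is central.
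Thus $z_m^{24}=1$ in $F/K$.

It remains to see that there are no further relations.
Let $A=(\ZZ/24\ZZ)[t,t^{-1}]$, with the involution $f^*(t)=f(t^{-1})$.
For $\lambda,f,h\in A$ with $\lambda\lambda^*=1$, put
\[
M(\lambda,f,h)=\begin{bmatrix}\lambda&f&h\\0&1&\lambda f^*\\0&0&\lambda\end{bmatrix}.
\]
Then
\begin{equation}\label{eq:product}
M(\lambda,f,h)\,M(\mu,g,h')=M(\lambda\mu,\ f+\lambda g,\ \mu h+\lambda h'+\mu fg^*).
\end{equation}
So these matrices form a group $W$, in which the elements $M(1,0,h)$ are central.
The group $W$ is residually finite, because the ideals $(t^r-1)$, $r\geq1$, have finite index in $A$ and intersect in zero.

Since $5\cdot5=1$ in $A$, we may define $\theta:F\to W$ by
\[
a_1\mapsto M(1,1,0),\qquad a_2\mapsto M(t,0,0),\qquad a_3\mapsto M(5,0,0),\qquad b_i,c_i,d_i\mapsto I .
\]
For $w\in L$, the upper left $2\times2$ block of $\theta(w)$ is the reduction modulo $24$ of the image of $w$ in $\Gamma<\GL(2,\ZZ[\tfrac15][t,t^{-1}])$, as one sees on generators.
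Hence $\theta(N)$ consists of central elements $M(1,0,h)$, and so does $\theta(R)$.
Therefore $\theta$ kills $[F,R]$ and, as $W$ is residually finite, factors through $F/K$.
By \eqref{eq:product},
\[
\theta(x_m)=M(1,t^m,0)\qquad\text{and}\qquad\theta(z_m)=M(1,0,t^m-t^{-m}).
\]
The elements $t^m-t^{-m}$, $m\geq1$, are linearly independent over $\ZZ/24\ZZ$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:G2}
The group $G_2$ is not linear over any field.
\end{prop}

\begin{proof}
Given a field $k$, choose $\ell\in\{2,3\}$ different from its characteristic.
An elementary abelian $\ell$-subgroup of $\GL(d,k)$ is simultaneously diagonalizable over the algebraic closure of $k$, so it has at most $\ell^d$ elements.
By Lemma~\ref{lem:torsion}, $G_2$ contains an infinite elementary abelian $\ell$-group.
\end{proof}

Propositions~\ref{prop:pair}, \ref{prop:G1} and~\ref{prop:G2} together prove Theorem~\ref{thm:main1}.

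\begin{rmk}
For any Grothendieck pair $G_1<G_2$, each representation $G_1\to\GL(d,k)$ has exactly one extension to $G_2$ (\cite[Th\'eor\`eme 1.2]{Grothendieck}; see also \cite[Theorem 1.1]{JL}).
So, as in \cite{Jang}, every faithful representation of our group $G_1$ extends uniquely to a nonfaithful representation of $G_2$.
For the representation constructed above, the kernel of the extension is the central subgroup $R/K$.
\end{rmk}

\section{Fields of positive characteristic}\label{sec:main2}

We now prove Theorem~\ref{thm:main2}.
Apply the construction of Section~\ref{subsec:construction} to $\Gamma=\ZZ^2$ with its two standard generators, and call the resulting groups $H_1<H_2=(F/K)\times F$.
Thus $F$ has rank $8$ and $R$ is the normal closure of $z=[a_1,a_2]$.
By Proposition~\ref{prop:pair}, $H_1<H_2$ is a Grothendieck pair.

\begin{prop}\label{prop:H1}
If $k$ has characteristic $p>0$ and transcendence degree at least $2$ over $\FF_p$, then $H_1$ embeds in $\GL(4,k)$.
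\end{prop}

\begin{proof}
Choose $t,u\in k$ algebraically independent over $\FF_p$.
Let $(r,s)\in\ZZ^2$ act on $\FF_p(t)$ as multiplication by $t^r(t+1)^s$.
This action is free on the nonzero elements.
The points $\xi_1=1$ and $\xi_2=t^2+t+1$ lie in different orbits, since $\xi_2$ is nonconstant and coprime to $t(t+1)$.
Hence Lemma~\ref{lem:freeproduct} embeds $\ZZ^2*F_6$ in $\GL(2,\FF_p(t,u))<\GL(2,k)$, and Proposition~\ref{prop:linear} applies.
\end{proof}

The last step is a standard determinant argument; compare \cite[Theorem 3]{Button}.

\begin{prop}\label{prop:H2}
The group $H_2$ is not linear over any field of positive characteristic.
\end{prop}

\begin{proof}
Map $F$ to the Heisenberg group $\UT(3,\ZZ)$ by sending $a_1,a_2$ to the standard generators and the other letters to $I$.
Then $z$ maps to a central element of infinite order, so $[F,R]$ is killed.
Since $\UT(3,\ZZ)$ is residually finite, $K$ is killed too.
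Hence $z$ has infinite order in $F/K$.

Let $\rho:F/K\to\GL(d,k)$ be a representation, where $k$ has characteristic $p>0$ and may be assumed algebraically closed.
As $z$ is central in $F/K$, each generalized eigenspace of $\rho(z)$ is invariant under $\rho(a_1)$ and $\rho(a_2)$.
On such a space $\rho(z)$ is a commutator and has determinant $1$, so its eigenvalue is a root of unity.
Some positive power of $\rho(z)$ is therefore unipotent, and unipotent matrices have finite order in characteristic $p$.
Thus $\rho(z)$ has finite order, and $\rho$ is not faithful.
\end{proof}

Propositions~\ref{prop:pair}, \ref{prop:H1} and~\ref{prop:H2} together prove Theorem~\ref{thm:main2}.

\end{document}
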